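\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Symmetrization for Fractional Parabolic Equations\\ of Porous Medium Type:\\ Short Proofs and a Correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of V\'azquez and Volzone asserts that symmetrizing the data of $\partial_tu+(-\Delta)^{\sigma/2}A(u)=f$ makes the solution more concentrated whenever $A$ is concave. This theorem cannot be proved at full strength, because it is false: we show that the comparison holds for all data if and only if $A$ is linear. For every nonlinear concave $A$ even the comparison of $L^\infty$ norms fails. In the linear case the proof takes a few lines. For $A(u)=u^m$, $(N-\sigma)_+/N<m<1$, we give a short proof of a corrected theorem, which restricts only the data of the radial problem. It still shows that the Barenblatt solution is the most concentrated solution of a given mass.
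\end{abstract}

\section{Introduction}

Schwarz symmetrization bounds the solution of a partial differential equation by the solution of a radial problem. For second order elliptic equations Talenti \cite{Ta} obtained a pointwise bound. For parabolic equations one compares instead the integrals over centered balls, as in the work of Bandle \cite{Ba}. This is the comparison of concentrations, written $u^\#\prec v$.

\medskip
\noindent{\sc From elliptic to nonlinear parabolic equations.} V\'azquez \cite{V82} proved such a comparison for $\partial_tu=\Delta A(u)$ with an arbitrary increasing $A$. He established it for one step of the implicit Euler scheme and passed to the limit by the Crandall--Liggett theorem \cite{CL}.

\medskip
\noindent{\sc Fractional diffusion.} Let $N\ge1$, $0<\sigma<2$ and $L=(-\Delta)^{\sigma/2}$, and consider
\begin{equation}\label{P}
\partial_tu+LA(u)=f\quad\text{in }Q=\R^N\times(0,\infty),\qquad u(0)=u_0 .
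\end{equation}
Throughout, $A:[0,\infty)\to[0,\infty)$ is continuous and strictly increasing, with $A(0)=0$. The main result of V\'azquez and Volzone \cite[Theorems 5.3 and 5.4]{VV} asserts that every concave $A$ has the following property.
\begin{quote}
{\bf (C)} For all nonnegative $u_0\in L^1(\R^N)$ and $f\in L^1(Q)$, the mild solutions $u$ and $v$ of \eqref{P} with data $(u_0,f)$ and $(u_0^\#,f^\#)$ satisfy $u^\#(t)\prec v(t)$, and hence $\|u(t)\|_p\le\|v(t)\|_p$, for all $t>0$ and $1\le p\le\infty$.
\end{quote}
They also show that the comparison fails for $A(u)=u^m$, $m>1$. Their argument for (C) builds on \cite{DV}. It uses the Caffarelli--Silvestre extension, Steiner symmetrization, second derivatives of integrals over level sets, Hopf's lemma and time discretization. For linear equations the extension was later replaced by the Riesz rearrangement inequality, by Ferone and Volzone \cite{FV} and by Ferone, Piscitelli and Volzone \cite{FPV}; see also Galiano \cite{Ga}. The nonlinear statement underlies \cite{VV2} and is still in use \cite[Proposition 3.5]{BPQ}. We know of no earlier correction of it.

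\medskip
\noindent{\sc Plan of the paper and main results.} Our aim was a simpler proof of (C) for all concave $A$. No such proof exists, since \emph{{\rm(C)} holds only when $A$ is linear}. We prove this, and we give short proofs of what can be kept. The tools are listed in Section \ref{s2}.

\noindent$\bullet$ Section \ref{s3} proves an elliptic comparison for concave $A$, under an additional monotonicity condition on the radial solution.

\noindent$\bullet$ Section \ref{s4} disproves the elliptic theorem from which \cite{VV} derives (C), and locates the gap in its proof.

\noindent$\bullet$ Section \ref{s5} contains the positive parabolic results. Theorem \ref{lin} proves (C) for linear $A$ by one application of Riesz's inequality, with no elliptic theory. Theorem \ref{fde} is the corrected theorem for fast diffusion. Corollary \ref{bar} recovers the comparison with Barenblatt solutions, the application announced in \cite{VV}.

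\noindent$\bullet$ Section \ref{s6} disproves (C) for every nonlinear $A$, for all $N$ and $\sigma$, already with $f=0$. For concave $A$ the initial datum is a multiple of a characteristic function.

\noindent Section \ref{s7} says what is left open.

\section{Preliminaries}\label{s2}

\subsection{Rearrangements and concentration}

We write $B_r$ for the ball of radius $r$ centered at $0$, and $E^\#$ for the centered ball with the measure of $E$. A function is \emph{rearranged} if it is nonnegative, radial and nonincreasing in $|x|$. Let $w\ge0$ satisfy $|\{w>k\}|<\infty$ for all $k>0$. Then $w^\#$ is the rearranged function equimeasurable with $w$, and $A(w)^\#=A(w^\#)$. Functions of $(x,t)$ are rearranged in $x$.

If $|E|<\infty$ and $P$ is rearranged and integrable, the inequalities of Hardy--Littlewood and Riesz \cite[Theorems 3.4 and 3.7]{LL} give
\begin{equation}\label{riesz}
\int_Ew\le\int_{E^\#}w^\#,\qquad\int_EP*w\le\int_{E^\#}P*w^\#.
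\end{equation}
The first is an equality when $E$ is a \emph{top set} of $w$, meaning that $\{w>k\}\subset E\subset\{w\ge k\}$ for some $k\ge0$. There are top sets of every finite positive measure. Recall also that a convolution of rearranged functions is rearranged.

For $f,g\ge0$ in $L^1$ with $g$ radial, $f^\#\prec g$ means that $\int_{B_r}f^\#\le\int_{B_r}g$ for all $r$. It implies $\int f\varphi\le\int g\varphi$ for rearranged $\varphi$, and $\|f\|_p\le\|g\|_p$ for $1\le p\le\infty$ \cite{HLP}. It is equivalent to the vanishing of
\[
e(f,g):=\sup_{r\ge0}\int_{B_r}(f^\#-g)=\sup_{|E|<\infty}\Big(\int_Ef-\int_{E^\#}g\Big)\ge0 .
\]
The second expression shows that $e$ is sublinear and $L^1$-Lipschitz in the pair $(f,g)$.

\subsection{Kernels}

For smooth $\varphi$ we have $L\varphi(x)={\rm P.V.}\int(\varphi(x)-\varphi(y))K(x-y)\,dy$, where $K(x)=c_{N,\sigma}|x|^{-N-\sigma}$. The operator $L$ is bounded from $W^{2,1}$ to $L^1$. By density, all functions in $W^{2,1}$ are therefore admissible test functions for bounded distributional solutions.

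The kernel $P_t$ of $e^{-tL}$ is a rearranged probability density, and by \cite{BG}
\begin{equation}\label{BG}
P_t\le CtK,\qquad P_t(x)/t\to K(x)\quad\text{as }t\to0,\ x\ne0 .
\end{equation}
The kernel of $(\ve+L)^{-1}$ is $G_\ve=\int_0^\infty e^{-\ve t}P_t\,dt$, which has mass $1/\ve$. If $w\in L^\infty$ and $Lw\in L^1\cap L^\infty$, then $w-P_t*w=\int_0^tP_s*Lw\,ds$. Hence
\begin{equation}\label{gen}
\int_ELw=\lim_{t\to0}\frac1t\int_E(w-P_t*w)\qquad\text{if }|E|<\infty .
\end{equation}

\section{The elliptic problem}\label{s3}

\subsection{Existence and basic properties}

Let $X$ be the set of nonnegative functions in $L^1\cap L^\infty(\R^N)$. For $h>0$ and $f\in X$ the equation
\begin{equation}\label{E}
u+hLA(u)=f
\end{equation}
has a unique distributional solution $u=J_hf\in X$. The map $J_h$ preserves order, is a contraction in $L^1$, and does not increase the $L^1$ and $L^\infty$ norms. See \cite{PQRV,PQR}, and \cite[Theorem 3.2]{TEJ} for uniqueness in this class. These facts are needed to define mild solutions and do not involve symmetrization.

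For bounded rearranged $w$, define the flux out of $B_R$ by
\[
F_R(w)=\int_{B_R}\int_{B_R^c}(w(x)-w(y))K(x-y)\,dy\,dx .
\]
The integrand is nonnegative. Estimating this flux by Riesz's inequality is the idea of \cite{FV}, and part (ii) of the next proof is Aleksandrov's reflection argument, cf.\ \cite{V14}.

\begin{lemma}\label{flux}
Let $f\in X$, $u=J_hf$ and $R>0$. Then
\[
\int_{B_R}u^\#+hF_R(A(u^\#))\le\int_{B_R}f^\#.
\]
If $f$ is rearranged, then so is $u$, and equality holds.
\end{lemma}

\begin{proof}
(i) Let $w=A(u)$, and let $E$ be a top set of $u$, hence of $w$, with $E^\#=B_R$. By \eqref{riesz},
\[
\int_E(w-P_t*w)\ge\int_{B_R}(w^\#-P_t*w^\#)
=\int_{B_R}\int_{B_R^c}(w^\#(x)-w^\#(y))P_t(x-y)\,dy\,dx .
\]
Divide by $t$. Then \eqref{BG}, \eqref{gen} and Fatou's lemma give $\int_ELw\ge F_R(w^\#)$, so the flux is finite. Integrating \eqref{E} over $E$ proves the inequality. If $u$ and $f$ are rearranged, take $E=B_R$. Dominated convergence then replaces Fatou's lemma and gives equality.

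(ii) Let $f$ be rearranged. Let $H$ be an open half-space containing $0$, and let $x'$ be the reflection of $x$ in $\partial H$. Put $D(x)=w(x')-w(x)$. For $\eta>0$ the set $E=\{x\in H:D(x)>\eta\}$ has finite measure. For $x\in H$,
\[
P_t*D(x)=\int_H[P_t(x-y)-P_t(x-y')]D(y)\,dy\le\eta+P_t*\big((D-\eta)\chi_E\big)(x),
\]
because the bracket lies between $0$ and $P_t(x-y)$. Thus $\int_EP_t*D\le\int_ED$, and $\int_ELD\ge0$ by \eqref{gen}. Now \eqref{E} gives
\[
\int_E(u(x')-u(x))\,dx\le\int_E(f(x')-f(x))\,dx\le0,
\]
so $|E|=0$. Hence $u(x')\le u(x)$ a.e.\ in every such $H$, which means that $u$ is rearranged.
\end{proof}

\subsection{Comparison result for concave $A$}

Here $A'$ denotes the right derivative, which may be infinite at $0$.

\begin{theorem}\label{ell}
Let $A$ be concave, let $f,g\in X$ with $g$ rearranged, and put $u=J_hf$, $v=J_hg$. Assume that $\int v=\int g$ and that
\begin{equation}\label{H}
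|x|^{-\sigma}A'(v(x))\ \text{ is finite and nonincreasing in }|x|>0 .
\end{equation}
Then $e(u,v)\le e(f,g)$. In particular, $f^\#\prec g$ implies $u^\#\prec v$.
\end{theorem}

\begin{proof}
Put $z=u^\#-v$ and $Z(r)=\int_{B_r}z$. We have $Z(0)=0$ and $Z(\infty)\le\int f-\int g\le e(f,g)$. If the conclusion fails, $Z$ therefore attains a maximum $Z(R)>e(f,g)$ at some $R\in(0,\infty)$. Then $\int_{B_R\setminus B_r}z\ge0$ for $r<R$, and $\int_{B_r\setminus B_R}z\le0$ for $r>R$. By the layer cake formula, a bounded radial weight $\theta\ge0$ satisfies
\begin{equation}\label{wt}
\int_{B_R}\theta z\ge0\ \text{ if $\theta$ is nondecreasing},\qquad
\int_{B_R^c}\theta z\le0\ \text{ if $\theta$ is nonincreasing}.
\end{equation}
Concavity gives
\[
A'(u^\#)\,z\le D:=A(u^\#)-A(v)\le A'(v)\,z .
\]
The function $A'(u^\#)$ is nondecreasing in $|x|$. It is bounded in $B_R$, since maximality forces $u^\#(R-)\ge v(R-)$ and $A'(v)$ is finite.

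To avoid the singularity of $K$, fix $\lambda>1$ and consider the bounded, integrable, radial functions
\[
\phi(x)=\int_{B_R^c}K(x-\lambda y)\,dy\ \text{ on }B_R,\qquad
\psi(y)=\int_{B_R}K(x-\lambda y)\,dx\ \text{ on }B_R^c .
\]
With $\widetilde K=\min\{K,K((\lambda-1)R)\}$ we have $\lambda^N\phi=\|\widetilde K\|_1-\widetilde K*\chi_{B_{\lambda R}}$, so $\phi$ is nondecreasing. By homogeneity,
\[
|y|^\sigma\psi(y)=\int_{B_{R/|y|}}K(x-\lambda y/|y|)\,dx
\]
is nonincreasing in $|y|$. By \eqref{H}, so is $A'(v)\psi$. Hence \eqref{wt} yields
\[
\int_{B_R}\int_{B_R^c}(D(x)-D(y))K(x-\lambda y)\,dy\,dx
\ge\int_{B_R}A'(u^\#)\phi\,z-\int_{B_R^c}A'(v)\psi\,z\ge0 .
\]
For $|x|<|y|$ we have $K(x-\lambda y)\uparrow K(x-y)$ as $\lambda\downarrow1$. Monotone convergence, applied to $A(u^\#)$ and $A(v)$ separately, gives $F_R(A(u^\#))\ge F_R(A(v))$. Lemma \ref{flux} now gives $Z(R)\le\int_{B_R}(f^\#-g)\le e(f,g)$, a contradiction.
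\end{proof}

\section{An elliptic counterexample}\label{s4}

In \cite{VV} the elliptic equation is written as $Lw+B(w)=f$, with $B=A^{-1}$. Let $W$ be the solution with datum $f^\#$. Theorems 3.4 and 3.7 of \cite{VV} assert that $w^\#\prec W$ for convex $B$, and $B(w^\#)\prec B(W)$ is deduced from this. The following $B$ satisfies their hypotheses.

\begin{proposition}
Let $B(w)=w+w^2$. There is a bounded set $E$ such that $\int w>\int W$ for $f=\chi_E$. In particular, $w^\#\prec W$ is false.
\end{proposition}

\begin{proof}
Let $E$ consist of $n$ balls of measure $1/n$, at mutual distances greater than $2n$. Then $W$ does not depend on $n$. Since $w$ and $Lw$ are integrable, $\int Lw=0$, and likewise $\int LW=0$. Thus
\[
\int w=1-\int w^2\ge1-\|w\|_\infty,\qquad\int W=1-\int W^2<1 .
\]
A ball of radius $n$ meets at most one of the $n$ small balls. Therefore
\[
w=G_1*(\chi_E-w^2)\le G_1*\chi_E\le\sup_{|S|=1/n}\int_SG_1+\int_{B_n^c}G_1\longrightarrow0,
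\]
and any large $n$ will do.
\end{proof}

\noindent{\bf Remark.} The proof of \cite[Theorem 3.4]{VV} applies the maximum principle to a difference of concentrations $Z(s,z)$ on an unbounded quadrant, and takes for granted that its supremum is attained. It does not exclude a positive supremum approached as $s\to\infty$. In our example $Z(\infty,0)=\int w-\int W>0$.

\section{Symmetrization for the evolution problem}\label{s5}

\subsection{Mild solutions}

For bounded, integrable, nonnegative data, the mild solution of \eqref{P} is the limit as $h\to0$ of the scheme
\begin{equation}\label{itd}
u_k=J_h(u_{k-1}+hf_k),\qquad f_k=\frac1h\int_{(k-1)h}^{kh}f(t)\,dt .
\end{equation}
The convergence is in $L^1(\R^N)$, locally uniformly in time, and $u\in C([0,\infty);L^1)$. The solution is an $L^1$-Lipschitz function of $(u_0,f)$, and this extends it to all integrable data \cite{CL,VB}. If $f=0$ and $u_0\in X$, the $L^1$ and $L^\infty$ norms do not increase, and summing \eqref{itd} gives in the limit
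\begin{equation}\label{weak}
\int u(t)\varphi=\int u_0\varphi-\int_0^t\!\!\int A(u(s))L\varphi\,dx\,ds,\qquad\varphi\in W^{2,1}.
\end{equation}
The inner integral is continuous in $s\ge0$, by dominated convergence.

\subsection{The linear equation}

By Theorem \ref{neg} below, the next result covers the whole range in which (C) is true. Applying Riesz's inequality to a heat kernel is a known device, see \cite{ALT} and, for L\'evy processes, \cite{BM}. We claim no novelty for it.

\begin{theorem}\label{lin}
Property {\rm(C)} holds for $A(u)=cu$, $c>0$.
\end{theorem}

\begin{proof}
The mild solutions are given by Duhamel's formula:
\[
u(t)=P_{ct}*u_0+\int_0^tP_{c(t-s)}*f(s)\,ds,\qquad
v(t)=P_{ct}*u_0^\#+\int_0^tP_{c(t-s)}*f^\#(s)\,ds .
\]
Applying \eqref{riesz} to each term gives $\int_Eu(t)\le\int_{E^\#}v(t)$ whenever $|E|<\infty$. That is, $e(u(t),v(t))=0$.
\end{proof}

The same line, with the kernel $G_h$, treats $hw+Lw=f$ in $\R^N$.

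\subsection{The fast diffusion equation}

Let $A(u)=u^m$ with $m_c:=(N-\sigma)_+/N<m<1$, and put $\gamma=\sigma/(1-m)>N$. Define
\[
\mathcal K=\{g\in L^1(\R^N):\ g\text{ is rearranged and }|x|^\gamma g(x)\text{ is nondecreasing in }|x|\}.
\]
This is a closed convex cone in $L^1$. It is stable under $g\mapsto\min\{g,n\}$ and contains $\min\{1,|x|^{-\gamma}\}$. Its nonzero elements are positive everywhere.

\begin{theorem}\label{fde}
Let $u$ and $v$ be the mild solutions with nonnegative integrable data $(u_0,f)$ and $(v_0,g)$. Assume that $u_0^\#\prec v_0\in\mathcal K$, and that $f^\#(t)\prec g(t)\in\mathcal K$ for a.e.\ $t$. Then $u^\#(t)\prec v(t)$ and $\|u(t)\|_p\le\|v(t)\|_p$ for all $t>0$ and $1\le p\le\infty$.
\end{theorem}

\begin{proof}
(i) We first check that Theorem \ref{ell} applies to $V=J_hg_0$ whenever $0\ne g_0\in\mathcal K\cap X$. Test \eqref{E} with a standard cutoff $\zeta_R=\zeta(\cdot/R)$. By H\"older's inequality,
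\[
\Big|\int(g_0-V)\zeta_R\Big|\le h\|V\|_1^m\|L\zeta_R\|_{1/(1-m)}=CR^{N(1-m)-\sigma}\to0,
\]
so $\int V=\int g_0$. Since $\gamma m+\sigma=\gamma$, the scaling $T_\lambda g_0(x)=\lambda^\gamma g_0(\lambda x)$ commutes with $J_h$. For $\lambda\ge1$ we have $T_\lambda g_0\ge g_0$, and hence $T_\lambda V\ge V$. Together with Lemma \ref{flux}, this shows that $V\in\mathcal K$. Finally, $|x|^{-\sigma}A'(V)=m(|x|^\gamma V)^{m-1}$, so \eqref{H} holds.

(ii) Take any bounded data with $v_0,g(t)\in\mathcal K$. By (i) and induction, $v_{k-1}+hg_k\in\mathcal K\cap X$ at each step of \eqref{itd}. Theorem \ref{ell} and the sublinearity of $e$ give
\[
e(u_k,v_k)\le e(u_{k-1},v_{k-1})+\int_{(k-1)h}^{kh}e(f(s),g(s))\,ds .
\]
(If $v_{k-1}+hg_k=0$, this is just the $L^1$ bound for $J_h$.) Summing and letting $h\to0$,
\[
e(u(t),v(t))\le e(u_0,v_0)+\int_0^te(f(s),g(s))\,ds .
\]
Truncation at height $n$ and $L^1$ continuity extend this inequality to unbounded data. Under the hypotheses of the theorem its right side vanishes.
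\end{proof}

Let $U_M$ be the Barenblatt solution, whose initial datum is $M\delta_0$. We use two facts from \cite{V14}. First, $U_M$ is invariant under the scaling $v\mapsto k^Nv(kx,k^{\sigma-N(1-m)}t)$. Second, $\|v(t)-U_M(t)\|_1\to0$ as $t\to\infty$ for every nonnegative solution $v$ with mass $M$ and no source.

\begin{corollary}\label{bar}
Let $m_c<m<1$, $f=0$, $u_0\ge0$ and $\int u_0=M\in(0,\infty)$. Then $u^\#(t)\prec U_M(t)$ for all $t>0$.
\end{corollary}

\begin{proof}
By $L^1$ continuity it suffices to compare with $U_M$ a solution whose datum $u_0$ is bounded and has mass $M'<M$. Choose $g\in\mathcal K$ of mass $M$, and $\rho$ with $\int_{B_\rho}g=M'$. Put $g^k=k^Ng(k\,\cdot)\in\mathcal K$. For large $k$ we have $g^k\ge\|u_0\|_\infty$ on $B_{\rho/k}$, and $g^k$ has mass $M'$ there. Hence $u_0^\#\prec g^k$, and so $u^\#(t)\prec v^k(t)$, where $v^k$ is the solution with datum $g^k$. By the two facts above, with $\tau=k^{\sigma-N(1-m)}t$,
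\[
\|v^k(t)-U_M(t)\|_1=\|v^1(\tau)-U_M(\tau)\|_1\to0\quad\text{as }k\to\infty.\qedhere
\]
\end{proof}

\section{Negative result for every nonlinear $A$}\label{s6}

\begin{theorem}\label{neg}
Let $A$ be nonlinear and $f=0$. There are a bounded, radial, compactly supported $u_0\ge0$ and a time $t>0$ such that the solutions $u$, $v$ with data $u_0$, $u_0^\#$ do not satisfy $u^\#(t)\prec v(t)$. If $A$ is also concave, one can take $u_0=b\chi_E$ and obtain
\[
\|u(t)\|_\infty>\|v(t)\|_\infty,
\]
and hence $\|u(t)\|_p>\|v(t)\|_p$ for all large $p$.
\end{theorem}

The idea for concave $A$ is to break the edge of $b\chi_{B_1}$ into fine rings, which does not change the rearrangement. Diffusion averages the rings at once to the value $b/2$. Since $A(b/2)>A(b)/2$, the averaged layer sends more mass to the center than the sharp edge does, and the maximum decreases more slowly.

\subsection{Weakly convergent data}

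The averaging is justified by the next lemma. Its proof adapts the uniqueness argument of Brezis and Crandall \cite{BC}, which was carried over to nonlocal operators by del Teso, Endal and Jakobsen \cite{TEJ}.

\begin{lemma}\label{stab}
Let $u_n$ and $\bar u$ solve \eqref{P} with $f=0$, and with initial data that take values in $[0,b]$ and are supported in a fixed ball. If $u_n(0)\rightharpoonup\bar u(0)$ weakly in $L^2$, then $\int u_n(t)\varphi\to\int\bar u(t)\varphi$ for all $t>0$ and $\varphi\in C_c^\infty$.
\end{lemma}

\begin{proof}
Put $d=u_n-\bar u$ and $D=A(u_n)-A(\bar u)$. Then $Dd\ge0$, $|D|\le A(b)$, and $\|d(t)\|_1\le C_0$ uniformly in $n$ and $t$. Fix $\eta>0$. By uniform continuity of $A$ on $[0,b]$ there is $\ve\in(0,1)$, independent of $n$, such that $|d|\ge\ve|D|$ wherever $|D|>\eta$. Set
\[
z=\ve G_\ve*d,\qquad q(t)=\int d\,(G_\ve*d)=\int\frac{|\hat d(\xi,t)|^2}{\ve+|\xi|^\sigma}\,d\xi .
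\]
Then $\|z\|_1\le C_0$ and $\|z\|_2^2\le\ve q$. Using test functions $G_\ve*\varphi$ in \eqref{weak}, we get
\[
G_\ve*(d(t)-d(s))=\int_s^t(\ve G_\ve*D-D)\,d\tau .
\]
Multiply by $d(t)+d(s)$ and integrate in $x$. The left side becomes $q(t)-q(s)$. Since $d$ is continuous in $L^1$, dividing by $t-s$ and letting $s\to t$ gives $q'=2\int D(z-d)$.

Where $|D|\le\eta$ we have $D(z-d)\le\eta|z|$. Elsewhere $D(z-d)\le Dz-\ve D^2\le z^2/(4\ve)$. Hence $q'\le2\eta C_0+q/2$, and
\[
q(t)\le e^{t/2}\big(q(0)+2\eta C_0t\big).
\]
As $n\to\infty$, $\hat d(\cdot,0)$ tends to $0$ pointwise and stays bounded in $L^\infty\cap L^2$, so $q(0)\to0$. By the Cauchy--Schwarz inequality,
\[
\limsup_{n\to\infty}\Big|\int d(t)\varphi\Big|^2\le2\eta C_0te^{t/2}\int(1+|\xi|^\sigma)|\hat\varphi|^2\,d\xi .
\]
Now let $\eta\to0$.
\end{proof}

\subsection{Failure of the comparison of concentrations}

We prove the first assertion of Theorem \ref{neg}. Since $A$ is continuous and nonlinear, there are $0\le a<b$ with
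\[
\kappa:=A\Big(\frac{a+b}2\Big)-\frac{A(a)+A(b)}2\ne0 .
\]
Let $S=\{1-\delta<|x|^N<1+\delta\}$, with $\delta$ so small that $S\subset B_2\setminus B_{3/4}$. The unit sphere cuts $S$ into two parts of equal measure. Define
\[
v_0=b\chi_{B_1}+a\chi_{B_2\setminus B_1},\qquad
\bar u_0=\frac{a+b}2\,\chi_S+v_0\chi_{S^c}.
\]
Divide $S$ into $2n$ concentric shells of equal measure. Let $u_{0,n}$ take the values $a$ and $b$ alternately on these shells, and let it equal $v_0$ outside $S$. Then
\[
u_{0,n}^\#=v_0\ \text{ for every }n,\qquad u_{0,n}\rightharpoonup\bar u_0\ \text{ in }L^2 .
\]
Call the corresponding solutions $v$, $\bar u$ and $u_n$. For every radial function $\theta$ that is continuous near the unit sphere,
\begin{equation}\label{shell}
\frac1{|S|}\int\big(A(\bar u_0)-A(v_0)\big)\theta\longrightarrow\kappa\,\theta(1)\qquad\text{as }\delta\to0 .
\end{equation}

Choose a nonzero rearranged $\varphi\in C_c^\infty$ as follows. If $\kappa>0$, let it be supported in $B_{1/2}$, so that $L\varphi(1)<0$. If $\kappa<0$, let it be constant on $B_2$, so that $L\varphi(1)>0$. By \eqref{shell} we can fix $\delta$ such that
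\[
c:=-\int\big(A(\bar u_0)-A(v_0)\big)L\varphi>0 .
\]
In both cases $\varphi$ is constant on $S$, so $\int\bar u_0\varphi=\int v_0\varphi$. Then \eqref{weak} gives
\begin{equation}\label{gain}
\int(\bar u(t)-v(t))\varphi=ct+o(t)\qquad\text{as }t\to0 .
\end{equation}
Fix $t>0$ for which this is positive. By Lemma \ref{stab}, $\int u_n(t)\varphi>\int v(t)\varphi$ for large $n$. Since $\varphi$ is rearranged, $u_n^\#(t)\prec v(t)$ is false. \qed

\medskip
\noindent{\bf Remark.} The data $\bar u_0$ and $v_0$ are rearranged, and $\bar u_0\prec v_0$. Thus \eqref{gain} alone disproves the comparison between two radial solutions. It also disproves the conclusion $B(v_1)\prec B(v_2)$ of \cite[Theorem 3.8]{VV}, which would imply that comparison by iteration.

\subsection{Failure of the comparison of norms}

We prove the second assertion. If $A$ is concave and nonlinear, then $A(b/2)>A(b)/2$ for some $b$. So we may take $a=0$ and $\kappa>0$ above, and each $u_{0,n}$ has the form $b\chi_E$. For $|x|<1/2$ put
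\[
\ell(x)=\int\big(A(b)-A(\bar u_0(y))\big)K(x-y)\,dy,\qquad
\mu=\int\big(A(b)-A(v_0)\big)K .
\]
Both integrands vanish in $B_{3/4}$. By \eqref{shell} with $\theta=K$, we can fix $\delta$ such that $\ell(0)<\mu$.

Let $\varphi_\rho$, $\rho<1/2$, be a rearranged mollifier of mass one supported in $B_\rho$. Since $\int L\varphi_\rho=0$, we have $\int A(\bar u_0)L\varphi_\rho=\int\varphi_\rho\ell$. Fix $\varphi=\varphi_{\rho_0}$ with $\bar\mu:=\int\varphi\ell<\mu$. By \eqref{weak},
\begin{equation}\label{low}
\int\bar u(t)\varphi=b-\bar\mu t+o(t).
\end{equation}

Next we bound $M(t)=\|v(t)\|_\infty$. By Lemma \ref{flux} and \eqref{itd}, $w=A(v(s))$ is rearranged. Hence $(w(x)-w(y))(\varphi_\rho(x)-\varphi_\rho(y))\ge0$, and
\begin{align*}
\int wL\varphi_\rho&=\frac12\iint(w(x)-w(y))(\varphi_\rho(x)-\varphi_\rho(y))K(x-y)\,dy\,dx\\
&\ge\int\varphi_\rho(x)\int_{|y|>1/2}(w(x)-w(y))K(x-y)\,dy\,dx .
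\end{align*}
(The identity follows by cutting off $K$ near $0$ and using monotone convergence.) Insert this in \eqref{weak} and let $\rho\to0$:
\[
M(t)\le b-\int_0^t\!\!\int_{|y|>1/2}\big(A(M(s))-A(v(y,s))\big)K(y)\,dy\,ds .
\]
As $s\to0$ we have $v(s)\to v_0$ in $L^1$ with $v(s)\le b$. So $M(s)\to b$, and the inner integral tends to $\mu$. Thus $M(t)\le b-\mu t+o(t)$.

By \eqref{low} we can fix $t>0$ with $\int\bar u(t)\varphi>M(t)$. Lemma \ref{stab} then gives, for large $n$,
\[
\|u_n(t)\|_\infty\ge\int u_n(t)\varphi>\|v(t)\|_\infty .
\]
This completes the proof of Theorem \ref{neg}. \qed

\medskip
\noindent{\bf Example.} For $N=\sigma=b=1$ and $A(u)=\sqrt u$ we have $K(y)=1/(\pi y^2)$, and
\[
\mu-\ell(0)=\frac{2\delta}\pi\Big(\frac{2^{-1/2}}{1+\delta}-\frac{1-2^{-1/2}}{1-\delta}\Big).
\]
This is positive for $\delta=1/5$.

\section{Comments and open problems}

-- Section \ref{s6} does not conflict with the local theory of \cite{V82}. When $\sigma=2$, $L\varphi$ vanishes on the shell $S$, and the gain in \eqref{gain} disappears.

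\noindent-- Our counterexamples do not affect Theorems 3.2 and 3.3 of \cite{VV}, on concave $B$, or the negative results of that paper. Theorem \ref{neg} gives another proof of the failure for $m>1$, without tail estimates. It also answers, negatively, the parabolic question raised there about nonlinearities that are neither concave nor convex.

\noindent-- Estimates that have been deduced from (C) need not be false, but they need another proof. Corollary \ref{bar} supplies one for those that use only the comparison with $U_M$, $m_c<m<1$. For $m\le m_c$ the cone $\mathcal K$ reduces to $\{0\}$. The profiles $|x|^{-N/p}$ with $p\ge N(1-m)/\sigma$ still have the required monotonicity, which suggests a version of Theorem \ref{fde} for non-integrable radial data. We have not proved it.

\noindent-- For general concave $A$, we do not know which conditions on the data ensure \eqref{H} at every step of the scheme.

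{\small
\begin{thebibliography}{99}

\bibitem{ALT} {\sc A. Alvino, P.-L. Lions, G. Trombetti.} {\sl Comparison results for elliptic and parabolic equations via Schwarz symmetrization}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 7} (1990), 37--65.

\bibitem{Ba} {\sc C. Bandle.} {\sl On symmetrizations in parabolic equations}, J. Analyse Math. {\bf 30} (1976), 98--112.

\bibitem{BM} {\sc R. Ba\~nuelos, P. J. M\'endez-Hern\'andez.} {\sl Symmetrization of L\'evy processes and applications}, J. Funct. Anal. {\bf 258} (2010), 4026--4051.

\bibitem{BG} {\sc R. M. Blumenthal, R. K. Getoor.} {\sl Some theorems on stable processes}, Trans. Amer. Math. Soc. {\bf 95} (1960), 263--273.

\bibitem{BPQ} {\sc M.-E.-M. Boudaoud, A. de Pablo, F. Quir\'os.} {\sl Fractional very fast diffusion equations in Lebesgue spaces: uniqueness and smoothing effects}, arXiv:2609.12703.

\bibitem{BC} {\sc H. Brezis, M. G. Crandall.} {\sl Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$}, J. Math. Pures Appl. {\bf 58} (1979), 153--163.

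\bibitem{CL} {\sc M. G. Crandall, T. M. Liggett.} {\sl Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. {\bf 93} (1971), 265--298.

\bibitem{PQR} {\sc A. de Pablo, F. Quir\'os, A. Rodr\'{\i}guez.} {\sl Nonlocal filtration equations with rough kernels}, Nonlinear Anal. {\bf 137} (2016), 402--425.

\bibitem{PQRV} {\sc A. de Pablo, F. Quir\'os, A. Rodr\'{\i}guez, J. L. V\'azquez.} {\sl A general fractional porous medium equation}, Comm. Pure Appl. Math. {\bf 65} (2012), 1242--1284.

\bibitem{TEJ} {\sc F. del Teso, J. Endal, E. R. Jakobsen.} {\sl On distributional solutions of local and nonlocal problems of porous medium type}, C. R. Math. Acad. Sci. Paris {\bf 355} (2017), 1154--1160; arXiv:1706.05306.

\bibitem{DV} {\sc G. Di Blasio, B. Volzone.} {\sl Comparison and regularity results for the fractional Laplacian via symmetrization methods}, J. Differential Equations {\bf 253} (2012), 2593--2615.

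\bibitem{FPV} {\sc V. Ferone, G. Piscitelli, B. Volzone.} {\sl Symmetrization results for general nonlocal linear elliptic and parabolic problems}, arXiv:2311.00632.

\bibitem{FV} {\sc V. Ferone, B. Volzone.} {\sl Symmetrization for fractional elliptic problems: a direct approach}, Arch. Ration. Mech. Anal. {\bf 239} (2021), 1733--1770.

\bibitem{Ga} {\sc G. Galiano.} {\sl Symmetrization in nonlocal diffusion problems}, arXiv:2208.14735.

\bibitem{HLP} {\sc G. H. Hardy, J. E. Littlewood, G. P\'olya.} {\sl Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{LL} {\sc E. H. Lieb, M. Loss.} {\sl Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{Ta} {\sc G. Talenti.} {\sl Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa (4) {\bf 3} (1976), 697--718.

\bibitem{V82} {\sc J. L. V\'azquez.} {\sl Sym\'etrisation pour $u_t=\Delta\varphi(u)$ et applications}, C. R. Acad. Sci. Paris {\bf 295} (1982), 71--74.

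\bibitem{VB} {\sc J. L. V\'azquez.} {\sl The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007, Chapter 10.

\bibitem{V14} {\sc J. L. V\'azquez.} {\sl Barenblatt solutions and asymptotic behaviour for a nonlinear fractional heat equation of porous medium type}, J. Eur. Math. Soc. {\bf 16} (2014), 769--803.

\bibitem{VV} {\sc J. L. V\'azquez, B. Volzone.} {\sl Symmetrization for linear and nonlinear fractional parabolic equations of porous medium type}, J. Math. Pures Appl. {\bf 101} (2014), 553--582. Statements and numbering are cited from arXiv:1303.2970.

\bibitem{VV2} {\sc J. L. V\'azquez, B. Volzone.} {\sl Optimal estimates for fractional fast diffusion equations}, J. Math. Pures Appl. {\bf 103} (2015), 535--556.

\end{thebibliography}
}
\end{document}
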